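\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[authoryear,round]{natbib}
\theoremstyle{definition}\newtheorem{defn}{Definition}
\theoremstyle{remark}\newtheorem{rem}{Remark}
\theoremstyle{plain}\newtheorem{prop}{Proposition}\newtheorem{thm}{Theorem}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}

\title{Look-ahead shooting for trajectory control of connected automated traffic:\\ An exact solution for one signal and hardness for two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper asks when a platoon of $N$ automated vehicles with given arrival times and speeds can be steered through a pre-timed signal under limits on speed, acceleration and following distance. The shooting heuristic of Zhou, Li and Ma answers this question if the road section is long or if all vehicles must leave at full speed. We remove both hypotheses. A look-ahead shooting algorithm decides feasibility for every section length and every signal plan in $O(N^2)$ operations. Whenever a solution exists, it returns one that minimizes the exit times of all vehicles simultaneously. From this we obtain the sharp section length above which mutually compatible arrivals can always be served, and the larger length that the original heuristic needs. Finally, we show that the result stops at one signal: with two pre-timed signals on the same lane, deciding feasibility is strongly NP-hard.
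\end{abstract}

\section{Introduction}

\subsection{Background}

A platoon that meets a red light needs road space for two purposes. It must store the vehicles that keep arriving. It also benefits from free space ahead of the queue, in which the leader can gather speed before the light turns green. On a long section there is room for both. On a short section they compete: a long run-up may block the entrance now, while a short one slows the discharge and may block the entrance later.

\citet{ZLM} formulated this problem for $N$ identical vehicles on a one-lane section of length $L$, with speed limit $\bar v$, acceleration limit $a$, braking limit $b$ and jam spacing $s$. They proposed a shooting heuristic (SH), which builds the trajectories one at a time out of quadratic segments. Their Theorem 2 states that, for $L\ge \bar v^2/(2a)$, SH succeeds exactly when there is a solution in which every vehicle exits at speed $\bar v$. Their Theorem 3 treats the unrestricted problem. It states that if
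\begin{equation}\label{eq:old}
L\ge \frac{\bar v^2}{2a}+\frac{\bar v^2}{b}+(N-1)s,
\end{equation}
then SH succeeds exactly when the problem is feasible, and that this happens exactly when the arrivals satisfy a pairwise condition called properness. Condition \eqref{eq:old} makes room for the whole platoon and a full run-up, so it excludes the competition described above.

We solve the problem for every $L>0$. The main point is that the competition always has one best resolution. A vehicle held by a red light should cross at the first green instant, at the highest speed that leaves room for all later arrivals and lets it brake behind its predecessor. Our results are as follows.
\begin{enumerate}
\item This rule finds a feasible solution whenever one exists, and it gives every vehicle its earliest possible exit time (Theorem \ref{thm:main}).
\item Properness guarantees feasibility for $L>L^*:=(N-1)s+\bar v^2/(2b)$, and this bound is sharp. SH can fail on feasible instances until $L$ reaches $L^*+\bar v^2/(2a)$ (Theorem \ref{thm:length}).
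\item With a second signal, feasibility is strongly NP-hard (Theorem \ref{thm:hard}).
\end{enumerate}

\subsection{Literature Review}

The closest work is that of \citet{ZLM}. The model, quadratic cones, shadow trajectories, properness, and forward and backward shooting all come from that paper. Its sequel \citep{Ma} analyzes the running time of SH and its optimality in travel time, and we do not claim the optimality of SH on long sections as new. \citet{Li} solve exactly a simplified model in which each trajectory has at most five quadratic pieces. \citet{Xu} compare shooting heuristics with an exact optimization model when departure times and speeds are given. \citet{Wei} optimize platoon trajectories by integer and dynamic programming on a space-time lattice. For unsignalized intersections, \citet{MK} and \citet{TB} construct trajectories that cross at full speed, assuming a sufficiently long or uncrowded control region.

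For a single vehicle with bounded acceleration, exact planning among moving obstacles was studied by \citet{OD} and \citet{JH}. For several vehicles, NP-hardness is known when paths cross \citep{CD,DM}, where the difficulty lies in choosing who goes first. In our problem the order of the vehicles is fixed.

To our knowledge, no earlier result decides feasibility in this model on short sections with free exit speeds, or proves hardness for one lane and a fixed number of signals. Two of our tools are borrowed. Proposition \ref{prop:merge} is a one-dimensional form of the regularity of convex envelopes that underlies Ilmanen's insertion lemma \citep{KK,FZ}. The graph problem used in Theorem \ref{thm:hard} is a variant of constraint graph satisfiability \citep{HD}.

Section \ref{sec:problem} defines the problem and its two-signal variation. Section \ref{sec:alg} presents the algorithm, and Section \ref{sec:theory} proves the three theorems. Section \ref{sec:ex} works through an example, and Section \ref{sec:concl} lists what remains open.

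\section{Problem Statement}\label{sec:problem}

\subsection{Primary Problem}

The setting is that of \citet{ZLM}, with $a$ and $-b$ written for their $\bar a$ and $\underline a$. The constants $a,b,\bar v,s,L$ are positive, and $\tau\ge0$.

\begin{defn}
A \emph{trajectory} is a function $p:\mathbb R\to\mathbb R$ with Lipschitz derivative such that $0\le\dot p\le\bar v$ and $-b\le\ddot p\le a$ almost everywhere. The set of trajectories is $\T$. We put $p^{-1}(l):=\inf\{t:p(t)\ge l\}$, with $\inf\emptyset=\infty$. An inequality between functions is meant at all times unless an interval is specified.
\end{defn}

A vector $[p_n]_{n=1}^N$ of trajectories is \emph{feasible} if it meets the following constraints.
\begin{description}
\item[Entry Boundary Condition:] $p_n(t_n^-)=0$ and $\dot p_n(t_n^-)=v_n^-$, for given $t_n^-$ and $v_n^-\in[0,\bar v]$.
\item[Exit Boundary Condition:] $p_n^{-1}(L)\in\G$. The green set $\G$ is a locally finite union of intervals $[g,r)$ and is unbounded above. A \emph{fixed-time} plan alternates a green phase of fixed length with a red phase of length $R$. We write $G(t):=\min\{t'\in\G:t'\ge t\}$.
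\item[Car-following Safety:] $p_n(t)\le p_{n-1}(t-\tau)-s$ for all $t$ and all $n\ge2$.
\end{description}
The set of feasible vectors is $\mathcal P$. The original definition asks slightly more regularity of $\ddot p$. This makes no difference, because every solution that we construct is piecewise $C^2$.

We work in \emph{shadow coordinates} $x_n(t):=p_n(t+n\tau)+ns$, in which the safety constraint reads
\[
x_1\ge x_2\ge\dots\ge x_N .
\]
Vehicle $n$ now enters at location $ns$ at time $t_n:=t_n^--n\tau$. Its stop line is at $L_n:=L+ns$, its green set is $\G-n\tau$, and its next-green function is $G_n(t):=G(t+n\tau)-n\tau$.

\subsection{Problem Variation: Two-Signal Problem}

In the two-signal problem there is a second signal at $L'>L$ with green set $\G'$, and we also require $p_n^{-1}(L')\in\G'$. Each plan is given by a finite list of rational switching times and is green after the last one. Phase lengths may vary, as in Remark 2 of \citet{ZLM}.

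\section{Look-Ahead Shooting Algorithm}\label{sec:alg}

This section first describes how two trajectories are merged. It then states the algorithm and verifies that its output is feasible.

\subsection{Merging Operations}

\begin{defn}
Let $(l,v,t')$ be a \emph{state point}, that is, a location, a speed in $[0,\bar v]$ and a time. Its \emph{upper bound} is the trajectory through it with speed $v+a(t-t')$ truncated to $[0,\bar v]$. Its \emph{lower bound} is the trajectory through it with speed $v-b(t-t')$ truncated to $[0,\bar v]$. We write $A_n$ and $B_n$ for the upper and lower bounds of the entry state $(ns,v_n^-,t_n)$. The entry boundary condition is \emph{proper} if $B_m\le A_n$ whenever $n\le m$.
\end{defn}

A trajectory passes through a state point if and only if it lies between the two bounds. The upper bound never goes below $l-v^2/(2a)$, and the lower bound never goes above $l+v^2/(2b)$. Both bounds are nonincreasing in $v$ at times before $t'$, and nondecreasing in $v$ at times after $t'$.

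\begin{prop}\label{prop:merge}
For $x,y\in\T$ there is a greatest trajectory $x\wedge y$ below both, and a least trajectory $x\vee y$ above both. Moreover:
\begin{enumerate}
\item[(a)] Each component of $\{t:(x\wedge y)(t)<\min(x(t),y(t))\}$ is a bounded interval on which $x\wedge y$ has acceleration $-b$.
\item[(b)] Let $z\in\T$ and let $\mathcal I$ be a closed interval, possibly unbounded. If $z\le\min(x,y)$ on $\mathcal I$ and $z\le x\wedge y$ at the finite endpoints of $\mathcal I$, then $z\le x\wedge y$ on $\mathcal I$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $u=\min(x,y)$. This function is nondecreasing and $\bar v$-Lipschitz, and $u-at^2/2$ is concave. Let $\mathcal L$ be the class of functions $\ell$ with $\ell+bt^2/2$ convex. Define $e$ by letting $e+bt^2/2$ be the convex envelope of $u+bt^2/2$. Then $e$ is the greatest member of $\mathcal L$ below $u$. Since $u+bt^2/2$ is continuous and superlinear, the components of $\{e<u\}$ are bounded, and the envelope is affine on each of them.

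For $\epsilon>0$, the functions
\[
e(t-\epsilon),\qquad e(t+\epsilon)-\bar v\epsilon,\qquad \tfrac12\bigl[e(t+\epsilon)+e(t-\epsilon)\bigr]-\tfrac12a\epsilon^2
\]
belong to $\mathcal L$ and lie below $u$, so they lie below $e$. Hence $e$ is nondecreasing and $\bar v$-Lipschitz, and $e-at^2/2$ is concave. Thus $e\in\T$. As $\T\subset\mathcal L$, we have $e=x\wedge y$, and (a) holds.

For (b), intersect $\mathcal I$ with a component from (a). On this interval $z-e$ is convex, and it is nonpositive at both ends. At all other points of $\mathcal I$ we have $z\le u=e$.

The map $p(t)\mapsto-p(-t)$ reverses the order and exchanges $a$ with $b$. This gives $x\vee y$.
\end{proof}

\begin{prop}\label{prop:shape}
Let $x\in\T$, let $K$ be an upper bound and let $D$ be a lower bound.
\begin{enumerate}
\item[(a)] The sets $\{x\ge K\}$, $\{x>K\}$ and $\{x\le D\}$ are intervals, possibly empty.
\item[(b)] Suppose that $y=x\wedge K$ equals $K$ at time $t'$. Then either $y=K$ on $[t',\infty)$, or there are finite times $t'\le t^{\rm m}\le t^+$ such that $y=K$ on $[t',t^{\rm m}]$, $\ddot y=-b$ on $(t^{\rm m},t^+)$, and $y=x$ on $[t^+,\infty)$. The same description holds backwards from $t'$.
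\end{enumerate}
\end{prop}

\begin{proof}
The difference $\dot x-\dot K$ is nonnegative while $K$ is at rest, nonincreasing while $K$ accelerates, and nonpositive once $K$ has speed $\bar v$. So $x-K$ is first nondecreasing and then nonincreasing. In the same way, $x-D$ is first nonincreasing and then nondecreasing. This proves (a).

If $y=K$ at two times, then $K\le x$ between them by (a), and so $y=K$ between them by Proposition \ref{prop:merge}(b). Thus $\{y=K\}$ is a closed interval. Suppose that its right end $t^{\rm m}$ is finite. By Proposition \ref{prop:merge}(a) there are later times at which $y=\min(x,K)$, and at such a time $y=x<K$. From then on $x<K$ by (a), and hence $y=x$ by Proposition \ref{prop:merge}(b). Let $t^+$ be the infimum of these times. On $(t^{\rm m},t^+)$ we have $y<\min(x,K)$, so $\ddot y=-b$. The backward argument is identical.
\end{proof}

Part (b) identifies $x\wedge K$ with the result of the forward and backward shooting processes of \citet{ZLM} at the extreme acceleration rates.

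\subsection{Algorithm for the Primary Problem}

The look-ahead shooting algorithm (LSA) makes one pass from the last vehicle to the first, and then one pass from the first to the last.

\begin{description}
\item[LSA-1:] If the entry boundary condition is not proper, report infeasibility. Otherwise compute the \emph{floors} $f_N:=B_N$ and $f_n:=B_n\vee f_{n+1}$ for $n=N-1,\dots,1$. Set $n=1$.
\item[LSA-2:] Put $y_n:=x_{n-1}\wedge A_n$, with $y_1:=A_1$, and put $g_n:=G_n\bigl(y_n^{-1}(L_n)\bigr)$. If $g_n>f_n^{-1}(L_n)$, report infeasibility. If $g_n=y_n^{-1}(L_n)$, set $x_n:=y_n$ and go to LSA-4.
\item[LSA-3:] Let $C_v$ and $D_v$ be the upper and lower bounds of $(L_n,v,g_n)$. Put
\begin{equation}\label{eq:w}
w_n:=\max\bigl\{v\in[0,\bar v]:\ C_v\ge f_n\text{ on }(-\infty,g_n]\ \text{ and }\ D_v\le y_n\text{ on }[g_n,\infty)\bigr\}
\end{equation}
and $x_n:=y_n\wedge C_{w_n}$. If $w_n=0$, replace $x_n$ by $f_n$ on $(-\infty,g_n]$.
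\item[LSA-4:] If $n=N$, return $[x_n]_{n=1}^N$. Otherwise increase $n$ and go to LSA-2.
\end{description}

The floor $f_n$ is the least trajectory above $B_n,\dots,B_N$. It shows how far the later arrivals force vehicle $n$ to advance. The replacement for $w_n=0$ is needed only because the model counts a vehicle as having exited as soon as it touches the stop line. Below we write $\alpha_1:=t_1$ and $\alpha_n:=\max(t_n,g_{n-1})$.

\begin{prop}\label{prop:sound}
All steps of LSA are well defined. Whenever $y_n$ is constructed, it passes through the entry state of vehicle $n$, and $\alpha_n<y_n^{-1}(L_n)<\infty$. Whenever $x_n$ is constructed,
\begin{equation}\label{eq:inv}
x_n\in\T,\qquad f_n\le x_n\le y_n,\qquad x_n^{-1}(L_n)=g_n,\qquad \dot x_n>0\text{ on }(g_n,\infty),\qquad x_n(\infty)=\infty .
\end{equation}
In particular, a vector returned by LSA is feasible.
\end{prop}

\begin{proof}
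We use induction on $n$, omitting all references to $x_{n-1}$ when $n=1$. Properness gives $f_n\le A_n$, and induction gives $f_n\le f_{n-1}\le x_{n-1}$. Hence $B_n\le f_n\le y_n\le A_n$. So every trajectory between $f_n$ and $y_n$ has the correct entry state.

By Proposition \ref{prop:shape}(b), after $t_n$ the trajectory $y_n$ follows $A_n$, and then possibly brakes and follows $x_{n-1}$. Speed is positive inside a braking segment. Therefore $\dot y_n>0$ on $(\alpha_n,\infty)$ and $y_n(\infty)=\infty$. Also $y_n(t_n)=ns<L_n$ and $y_n(g_{n-1})\le L_{n-1}<L_n$. Thus $\alpha_n<y_n^{-1}(L_n)<\infty$, and \eqref{eq:inv} holds if LSA-3 is skipped.

Suppose that LSA-3 is executed, and write $g=g_n$ and $w=w_n$. Then $f_n(g)\le L_n<y_n(g)$. Some convex combination $r\in\T$ of $f_n$ and $y_n$ has $r(g)=L_n$. With $v_0=\dot r(g)$ we get
\[
f_n\le r\le C_{v_0},\qquad D_{v_0}\le r\le y_n .
\]
So the closed set in \eqref{eq:w} contains $v_0$, and $w$ exists and satisfies $w\ge v_0$. After $g$ we have $C_w\ge C_{v_0}\ge f_n$, and before $g$ we have $D_w\le D_{v_0}\le y_n$. Together with \eqref{eq:w}, this gives $f_n\le C_w$ and $D_w\le y_n$ at all times. Hence $y_n\wedge C_w$ lies above both $f_n$ and $D_w$, and it passes through $(L_n,w,g)$. The last two claims in \eqref{eq:inv} follow from Proposition \ref{prop:shape}(b).

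If $w>0$, the first time at which $x_n$ reaches $L_n$ is $g$. If $w=0$, then $f_n(g)=L_n$, since otherwise every small $v$ would satisfy both conditions in \eqref{eq:w}. From $f_n\le C_0$ we then get $\dot f_n(g)=0$, so the replacement produces a trajectory. It first reaches $L_n$ at time $g$ because $f_n^{-1}(L_n)\ge g$.
\end{proof}

\section{Theoretical Property Analysis}\label{sec:theory}

This section shows that LSA misses no feasible instance. It then determines the length thresholds and turns to the two-signal problem.

\subsection{Feasibility and Optimality}

A higher exit speed pushes the trajectory back before the green and forward after it. So no solution need dominate all the others at all times. The next theorem shows that one solution dominates all the others from the stop line onwards, and this is enough for an induction.

\begin{thm}\label{thm:main}
For every $L>0$, every signal plan and every entry boundary condition, $\mathcal P\ne\emptyset$ if and only if LSA returns a vector. Equivalently, the entry boundary condition is proper and
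\[
g_n\le f_n^{-1}(L_n)\qquad\text{for } n=1,\dots,N .
\]
In that case, every feasible vector $[z_n]$ in shadow coordinates satisfies
\begin{equation}\label{eq:dom}
z_n^{-1}(L_n)\ge g_n\qquad\text{and}\qquad z_n\le x_n\ \text{ on }[g_n,\infty)
\end{equation}
for all $n$. Thus LSA minimizes the exit times of all vehicles simultaneously.
\end{thm}

\begin{proof}
By Proposition \ref{prop:sound}, it suffices to take a feasible $[z_n]$ and show that LSA does not stop early and that \eqref{eq:dom} holds. For $n\le m$ we have $B_m\le z_m\le z_n\le A_n$. So the entry boundary condition is proper, and $f_n\le z_n$. Assume that \eqref{eq:dom} holds for $n-1$, or that $n=1$.

\emph{Step 1: $z_n\le y_n$ on $[\alpha_n,\infty)$.} We have $z_n\le A_n$ everywhere, and $z_n\le z_{n-1}\le x_{n-1}$ on $[\alpha_n,\infty)$. Apply Proposition \ref{prop:shape}(b) to $y_n$ from time $t_n$. The claim is clear at any $t\ge\alpha_n$ outside the braking interval $(t^{\rm m},t^+)$. If $t$ lies in that interval, then $t^+>\alpha_n$. Hence
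\[
z_n(t^{\rm m})\le A_n(t^{\rm m})=y_n(t^{\rm m}),\qquad z_n(t^+)\le x_{n-1}(t^+)=y_n(t^+).
\]
As $z_n-y_n$ is convex on $[t^{\rm m},t^+]$, the claim follows.

\emph{Step 2: the test in LSA-2 is passed.} Since $\alpha_n<y_n^{-1}(L_n)$ and $z_n$ is nondecreasing, Step 1 gives $z_n^{-1}(L_n)\ge y_n^{-1}(L_n)$. The time $z_n^{-1}(L_n)$ is green, so
\[
g_n\le z_n^{-1}(L_n)\le f_n^{-1}(L_n).
\]
If LSA-3 is skipped, this completes the induction step. Otherwise write $g=g_n$ and $w=w_n$, and note that $z_n(g)\le L_n$.

\emph{Step 3: $z_n\le C_w$ on $[g,\infty)$.} This is clear if $w=\bar v$. Otherwise take any $v\in(w,\bar v]$. One of the two conditions in \eqref{eq:w} fails for $v$.

Suppose that $f_n(t')>C_v(t')$ for some $t'<g$. Then the interval $\{z_n>C_v\}$ contains $t'$ but not $g$. Hence $z_n\le C_v$ on $[g,\infty)$.

Suppose instead that $D_v(t')>y_n(t')$ for some $t'>g$. By Step 1, the interval $\{z_n\le D_v\}$ contains $t'$ as well as $g$. So $z_n\le D_v\le C_v$ on $[g,t']$. The interval $\{y_n\ge C_v\}$ contains $g$ but not $t'$, so $z_n\le y_n<C_v$ on $[t',\infty)$.

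In both cases $z_n\le C_v$ on $[g,\infty)$. Now let $v$ decrease to $w$.

\emph{Step 4.} We have shown that $z_n\le\min(y_n,C_w)$ on $[g,\infty)$, and $z_n(g)\le L_n=(y_n\wedge C_w)(g)$. Proposition \ref{prop:merge}(b) gives $z_n\le x_n$ on $[g,\infty)$.
\end{proof}

\begin{rem}
The proof uses only that each vehicle enters upstream of its stop line and that $L_1<\dots<L_N$. So Theorem \ref{thm:main} also holds if the spacing $s$, the delay $\tau$ and the green set depend on the vehicle.
\end{rem}

\begin{prop}\label{prop:time}
LSA uses $O(N^2)$ arithmetic operations, square roots and comparisons, and $N$ evaluations of $G$. For rational data, with a fixed-time plan or a finite list of switching times, it runs in polynomial time.
\end{prop}

\begin{proof}
Properness is a constant-time test for each pair of vehicles. In every merge performed by LSA, the result touches the bound that is being merged in. By Proposition \ref{prop:shape}(b) and its mirror image, the merge adds $O(1)$ segments. These are found by solving $O(1)$ tangency equations of degree at most two for each existing segment. A replacement by $f_n$ affects only times before $g_n$, and the $g_n$ increase, so the replaced parts do not accumulate. Thus every trajectory has $O(N)$ segments. Each condition in \eqref{eq:w} is monotone in $v$, and its threshold on a single segment again solves an equation of degree at most two. Hence each vehicle costs $O(N)$ operations.

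For the second claim we check that square roots are nested only to bounded depth. Each segment of $f_n$ lies on some $B_m$ or is tangent to two of them, and in LSA-3 the time $g_n$ is rational. So $w_n$ has bounded algebraic degree if it equals $\bar v$ or is the threshold of the first condition in \eqref{eq:w}. Call $C_{w_n}$ \emph{regular} in this case.

Otherwise $D_{w_n}$ touches $y_n$ at a time $t'>g_n$. Since $D_{w_n}\le x_n\le y_n$, Proposition \ref{prop:shape}(a) shows that $x_n=D_{w_n}$ on $[g_n,t']$, where it is braking. So $C_{w_n}$ contributes no segment after $g_n$. By induction, every non-braking segment of $y_n$ after $g_n$ lies on some $A_k$ or on a regular $C_{w_k}$. The curve $D_{w_n}$ is tangent to such a segment: if $t'$ lies in a braking segment of $y_n$, the two curves coincide up to its end. So $w_n$ again has bounded degree.

Every other computed number is determined by a bounded number of these curves. All comparisons therefore involve algebraic numbers of bounded degree and polynomial size.
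\end{proof}

\subsection{Length Thresholds and Relationship to SH}

We take SH with the extreme acceleration rates, as in Theorem 3 of \citet{ZLM}. In our notation, SH computes no floors, and it uses in place of $w_n$ the speed at which $y_n$ reaches $L_n$. Recall that $L^*=(N-1)s+\bar v^2/(2b)$.

\begin{thm}\label{thm:length}\leavevmode
\begin{enumerate}
\item[(a)] A proper entry boundary condition is feasible under every signal plan if and only if
\[
L>\max_n\bigl\{(n-1)s+(v_n^-)^2/(2b)\bigr\}.
\]
\item[(b)] If $L>L^*$, then feasibility is equivalent to properness. If $L\le L^*$, then every fixed-time plan with $R>\bar v/(2b)$ admits a proper entry boundary condition that is infeasible.
\item[(c)] If $L\ge L^*+\bar v^2/(2a)$, then SH and LSA return the same trajectories on every proper instance. If $L^*<L<L^*+\bar v^2/(2a)$, then SH fails on some feasible instance with a fixed-time plan.
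\end{enumerate}
\end{thm}

\begin{proof}
(a) The trajectory $B_m$ comes to rest at $k_m=ms+(v_m^-)^2/(2b)$. Constants are trajectories, so $f_n\le\max_mk_m$, and $f_1$ attains this value. The stated inequality says that $\max_mk_m<L_1$. If it holds, then $f_n^{-1}(L_n)=\infty$ for all $n$, and Theorem \ref{thm:main} gives feasibility. If it fails, then $f_1^{-1}(L_1)<\infty$. A plan that is red for vehicle 1 throughout $[y_1^{-1}(L_1),f_1^{-1}(L_1)]$ is then infeasible.

(b) The first claim follows from (a) and the necessity of properness. For the second, consider the \emph{saturated arrivals}
\[
v_n^-=\bar v,\qquad t_n^-=t_1^-+(n-1)(\tau+s/\bar v).
\]
All entry states lie on one line $\lambda$ of slope $\bar v$. We have $B_m\le\lambda\le A_n$, so the arrivals are proper. Moreover $y_1=\lambda$ after $t_1$, and $f_1=B_N$. The trajectory $B_N$ stops at $L^*+s\ge L_1$, and it reaches each location up to that point at most $\bar v/(2b)$ later than $\lambda$. Choose $t_1^-$ so that $\lambda$ reaches $L_1$ at the start of a red phase. Then $g_1=\lambda^{-1}(L_1)+R>f_1^{-1}(L_1)$.

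(c) Let $L\ge L^*+\bar v^2/(2a)$. We show by induction that $y_n$ and $x_n$ have speed $\bar v$ at all locations from $L_n$ onwards. This is true of $A_n$ and of $x_{n-1}$. A braking segment of $y_n$ that joins $x_{n-1}$ ends at a speed below $\bar v$, and hence before $L_{n-1}$. So the claim holds for $y_n$. If LSA-3 is executed, then $D_{\bar v}\le y_n$ after $g_n$, and
\[
C_{\bar v}\ge L_n-\bar v^2/(2a)\ge L^*+s\ge f_n .
\]
Thus $w_n=\bar v$, which is the choice made by SH, and the claim holds for $x_n$.

Now let $L^*<L<L^*+\bar v^2/(2a)$. Take the saturated arrivals, with $\lambda$ reaching $L_1$ at the start of a red phase. This instance is feasible by (b). SH sends vehicle 1 through $(L_1,\bar v,g_1)$, and so keeps it below $C_{\bar v}$. That bound rests at $L_1-\bar v^2/(2a)<L^*+s$ until time $g_1-\bar v/a$. If $R$ is large, then $B_N$ has reached $L^*+s$ by this time. Vehicle 1 is then below $B_N$, so the vector cannot be completed.
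\end{proof}

\subsection{Hardness of the Two-Signal Problem}

Two signals can force a vehicle to brake and then accelerate with no slack. Such a vehicle passes any small lag of its predecessors on to its followers. We use these lags as counters.

We need two published results. First, satisfiability is NP-complete for formulas with at most three literals per clause whose variable--clause incidence graph is planar \citep{Lich}. Second, every planar graph has a \emph{visibility representation}, which can be computed in polynomial time \citep{RT,TT}. In it, the vertices are disjoint horizontal segments, and each edge is a vertical segment that joins its two endpoints and meets no other vertex.

\begin{thm}\label{thm:hard}
Deciding feasibility of the two-signal problem is strongly NP-hard. This holds even if $a=b=\tau=1$, the entry boundary condition is proper, and all vehicles enter at the same speed.
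\end{thm}

\begin{proof}
\emph{Step 1: an assignment problem.} Consider a planar graph with vertex capacities $c_i\in\{0,1,2,3\}$ and edge weights $\kappa_j\in\{1,2,3\}$. We ask whether each edge can be assigned to one of its endpoints so that the total weight assigned to each vertex, its \emph{load}, is at most its capacity.

This problem is NP-hard. Given a planar formula, replace a variable with $d$ occurrences by a cycle of $2d+2$ vertices of capacity 3, with edge weights alternately 2 and 3. Each of these vertices must receive exactly one edge of the cycle. This leaves one spare unit either at all even vertices or at all odd vertices, which encodes a truth value. Replace a clause with $k$ literals by a vertex of capacity $k-1$. Join it by edges of weight 1 to the cycles of its variables, using an even vertex for a positive literal and an odd vertex for a negative one. Use distinct cycle vertices, in the cyclic order of the embedding. The graph is planar, and an assignment exists exactly when the formula is satisfiable.

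Take a visibility representation of the graph. Number the vertices $1,\dots,I$ by height and the edges $1,\dots,J$ from left to right, breaking ties arbitrarily. Call vertex $i$ \emph{live at $j$} if it has incident edges $j'$ and $j''$ with $j'\le j\le j''$. Then
\begin{equation}\label{eq:live}
\text{no vertex strictly between the endpoints of edge $j$ is live at $j$.}
\end{equation}

\emph{Step 2: signals as checkpoints.} Let $M$ be the maximum of $I$, $J$ and a large absolute constant. All implied constants below are absolute. Put
\[
\delta=1/M,\qquad h=M^3,\qquad q=M^9,\qquad \eta=4/q^2,\qquad N=(2J+1)q,\qquad W=N^5,
\]
and take $s=W$, $\bar v=2W$, $L=2NW$ and $L'=L+2hW$. Write
\[
x_n(t)=L+Wt+\xi_n(t).
\]
The acceleration and safety constraints become $|\ddot\xi_n|\le1$ and $\xi_1\ge\dots\ge\xi_N$. Give vehicle $n$ the entry state of the constant solution $\xi_n\equiv-\lfloor n/(2q)\rfloor q^2$. These constants are ordered, so the entry boundary condition is proper. All entry speeds equal $W$, and all $t_n$ lie in $[-2N,0]$.

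Any trajectory with this entry state has $|\dot\xi_n|\le4N$ and $|\xi_n|\le9N^2$ on $[-2N,2N]$. It reaches the first signal at the time $T$ with $\xi_n(T)=W(n-T)$. Therefore
\[
|T-n|\le 9N^2/W,\qquad |W(n-T)-\xi_n(n)|\le 36N^3/W\le\eta .
\]
The physical crossing time $T+n$ lies in the slot $[2n-1,2n+1)$, and the slots of different vehicles are disjoint. So we may prescribe the signal separately for each vehicle.

Let $S_n$ be a union of closed intervals $[\mu,\nu]$. Within slot $n$, make the signal green exactly when $W(n-T)$ lies in one of the intervals $(\mu-2\eta,\nu+2\eta]$. Then $\xi_n(n)\in S_n$ implies a green crossing, and a green crossing implies that $\xi_n(n)$ is within $3\eta$ of $S_n$. In the same way, the second signal tests $\xi_n(n+2h)$ against a set $S_n'$. Where no set is specified below, and outside all slots, the signal is green.

\emph{Step 3: the instance.} For $\rho>0$, let $\sigma_\rho(r)$ rise from $0$ to $\rho^2$ according to
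\[
\sigma_\rho(r)=\tfrac12(\rho+r)^2\ \text{ on }[-\rho,0],\qquad \sigma_\rho(r)=\rho^2-\tfrac12(\rho-r)^2\ \text{ on }[0,\rho],
\]
and let it be constant on either side of $[-\rho,\rho]$. For vertex $i$ and edge $j$, define the local time $r=t-2jq+i$ and the reference curve
\[
Z_{ji}(t)=-(j-1)q^2-\sigma_q(r).
\]
With $n_{ji}:=(2j+1)q-i$, this curve leaves the level $-(j-1)q^2$ at time $n_{j-1,i}$ and reaches the level $-jq^2$ at time $n_{ji}$. Three kinds of vehicles are constrained.
\begin{description}
\item[Gauges.] For $0\le j\le J$ and every $i$, vehicle $n=n_{ji}$ has $S_n=-jq^2-[0,\delta(c_i+\frac12)]$. Its \emph{lag} is $d_{ji}:=-jq^2-\xi_n(n)$.
\item[Carriers.] For $i$ live at $j$, vehicle $n=2jq-h+2i$ has
\[
S_n=Z_{ji}(n)+[0,1],\qquad S_n'=Z_{ji}(n+2h)+[-1,0].
\]
\item[Choosers.] Let edge $j$ have endpoints $u<u'$, and put $\pi_j=\kappa_j\delta h/(2q)$. Vehicle $n=2jq-h+2u+1$ has
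\[
S_n=\bigcup_{i\in\{u,u'\}}\bigl(Z_{ji}(n)+[\pi_j,1]\bigr),\qquad S_n'=\bigcup_{i\in\{u,u'\}}\bigl(Z_{ji}(n+2h)+[-1,-\pi_j]\bigr).
\]
\end{description}
The carriers and the chooser of edge $j$ come after all gauges $n_{j-1,i}$ and before all gauges $n_{ji}$. In local time, their two checkpoints are $r=k-h$ and $r=k+h$ for some $0<k\le3M$. The instance has polynomial size, and all its numbers have polynomially bounded numerators and denominators.

\emph{Step 4: a feasible vector gives an assignment.} We first show that the chooser $n$ of edge $j$ uses the same endpoint at both checkpoints. Vehicle $n-1$ is the carrier of $u$. The function $\xi_{n-1}-Z_{ju}$ has second derivative at most 2 in absolute value, and it is itself at most 2 in absolute value at times $n-1$ and $n-1+2h$. So it is $O(h)$ at times $n$ and $n+2h$. The gap $\gamma=\xi_{n-1}-\xi_n$ satisfies $\gamma\ge0$ and $|\ddot\gamma|\le2$, whence
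\[
\gamma(t\pm2h)\le2\gamma(t)+8h^2 .
\]
At a checkpoint where the chooser uses $u$, we have $\gamma=O(h)$. At one where it uses $u'$, we have $\gamma\ge q/2-O(h)$, because $Z_{ju}-Z_{ju'}\ge q/2$ there. Since $q=h^3$, these cases cannot both occur. Assign edge $j$ to the endpoint that is used.

Now let $n$ be either the carrier of $i$ for edge $j$, or the chooser of edge $j$ if it uses $i$. Put $\kappa=0$ in the first case and $\kappa=\kappa_j$ in the second. Write $d=d_{j-1,i}$, $d'=d_{ji}$ and $\pi=\kappa\delta h/(2q)-3\eta$. In local time, $\varphi=\xi_n-Z_{ji}$ is convex on $[-q,0]$ and concave on $[0,q]$. The order of the vehicles and the two signals give
\[
\varphi(-q)\le-d,\qquad \varphi(k-h)\ge\pi,\qquad \varphi(k+h)\le-\pi,\qquad \varphi(q)\ge-d' .
\]
Extrapolating to $r=0$ from each side, we obtain
\[
\pi+(\pi+d)\frac{h-k}{q-h+k}\ \le\ \varphi(0)\ \le\ -\pi+(d'-\pi)\frac{h+k}{q-h-k}.
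\]
Both fractions equal $(h/q)(1+O(M^{-2}))$. Also $d,d'=O(\delta)$, $\pi=O(\delta M^{-6})$ and $\eta q/h=4M^{-12}$. Multiplying by $q/h$ gives
\begin{equation}\label{eq:counter}
d_{ji}\ge d_{j-1,i}+\kappa\delta-O(\delta M^{-2}).
\end{equation}
Sum \eqref{eq:counter} over the consecutive $j$ at which $i$ is live, using the chooser whenever edge $j$ is assigned to $i$. There are at most $M$ terms, and all lags of $i$ lie in $[-3\eta,\delta(c_i+\frac12)+3\eta]$. So the load of $i$ is at most $c_i+\frac12+O(1/M)$. Being an integer, it is at most $c_i$.

\emph{Step 5: an assignment gives a feasible vector.} Let $\Lambda_{ji}$ be the load that $i$ receives from edges $1,\dots,j$, and now define
\[
d_{ji}=\delta\bigl(\Lambda_{ji}+j/(2M)\bigr)\in[0,\delta(c_i+\tfrac12)].
\]
Fix a $C^2$ function $\omega$ with values in $[0,1]$ that equals 1 on $[-\frac14,\frac14]$ and 0 outside $[-\frac12,\frac12]$. Put
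\[
\beta_j(t)=-jq^2-\sum_i d_{ji}\,\omega(t-n_{ji}).
\]
Then $|\ddot\beta_j|=O(\delta)\le1$. For $j\ge1$ and each $i$, write $d=d_{j-1,i}$ and $d'=d_{ji}$, and put
\[
\rho=\sqrt{q^2+d'-d}=q+\frac{d'-d}{2q}+O(\delta^2/q^3),\qquad \theta=\frac{d+d'}{2(q-h)} .
\]
Let $\zeta_{ji}$ follow $\beta_{j-1}$ until local time $\theta-\rho$, then descend along $-(j-1)q^2-d-\sigma_\rho(r-\theta)$ until local time $\theta+\rho$, and then follow $\beta_j$. The junctions are within $O(\delta/q)$ of $n_{j-1,i}$ and $n_{ji}$, where $\beta_{j-1}$ and $\beta_j$ are locally constant with the matching values. So $\zeta_{ji}$ is $C^1$ and $|\ddot\zeta_{ji}|\le1$. During the descent its slope differs from that of $Z_{ji}$ by $O(\delta/q)$, so $\zeta_{ji}-Z_{ji}=O(\delta)$. We claim that
\begin{equation}\label{eq:order}
\beta_{j-1}\ge\zeta_{j1}\ge\dots\ge\zeta_{jI}\ge\beta_j .
\end{equation}
Clearly $\beta_{j-1}\ge\beta_j$. During the first $\frac18$ time units of a descent, $\beta_{j-1}$ is constant. Afterwards $\zeta_{ji}$ is at least $\frac1{128}$ below the level $-(j-1)q^2$, while $\beta_{j-1}$ is within $O(\delta)$ of that level. Hence $\zeta_{ji}\le\beta_{j-1}$, and symmetrically $\zeta_{ji}\ge\beta_j$. For $i<i'$, the curve $\zeta_{ji'}$ starts and ends its descent before $\zeta_{ji}$ does. So it remains to compare them while both descend. At those times $Z_{ji}-Z_{ji'}\ge\frac14$, which exceeds the $O(\delta)$ errors. This proves \eqref{eq:order}.

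At the two checkpoints, $\varphi=\zeta_{ji}-Z_{ji}$ takes the values
\begin{align*}
\varphi(k-h)&=-d-(q-h+k)(\rho-q-\theta)-\tfrac12(\rho-q-\theta)^2=\frac{(d'-d)h}{2q}+O(M\delta/q),\\
\varphi(k+h)&=-d'+(q-h-k)(\rho-q+\theta)+\tfrac12(\rho-q+\theta)^2=-\frac{(d'-d)h}{2q}+O(M\delta/q).
\end{align*}
Here $d'-d=\kappa\delta+\delta/(2M)$, where $\kappa=\kappa_j$ if edge $j$ is assigned to $i$ and $\kappa=0$ otherwise. The term $\delta/(2M)$ contributes $M^2\delta/(4q)$, which exceeds the error. So $\zeta_{ji}$ passes the tests of the carrier of $i$. If edge $j$ is assigned to $i$, it also passes the tests of the chooser.

Let vehicle 1 follow $\beta_0$, and let vehicle $2jq$ follow $\beta_j$ for $1\le j\le J$. Let each carrier follow its $\zeta_{ji}$, and let each chooser follow the $\zeta_{ji}$ of the assigned endpoint. Every other vehicle copies the function $\xi$ of its predecessor. These functions are ordered by \eqref{eq:live} and \eqref{eq:order}. Gauge $n_{ji}$ follows $\beta_j$, so it passes its test. For $t\le0$ we have $\xi_n=-\lfloor n/(2q)\rfloor q^2$, so the entry states are correct. Finally $|\dot\xi_n|\le q+1<W$, so all speeds lie in $[0,\bar v]$. The vector is feasible.
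\end{proof}

\section{Illustrative Example}\label{sec:ex}

Take the default parameters of \citet{ZLM}: $N=50$, $\bar v=25$ m/s, $a=2$ m/s$^2$, $b=5$ m/s$^2$, $s=7$ m, and green and red phases of 25 s each. Condition \eqref{eq:old} requires $L\ge624.25$ m. By Theorem \ref{thm:length}, SH serves all proper arrivals once $L\ge561.75$ m, and LSA does so once $L>405.5$ m. Since $R>\bar v/(2b)=2.5$ s, no method can do so on a shorter section.

Let $L=500$ m and take the saturated arrivals. Measure location and time as seen by vehicle 1, and suppose that at full speed it would reach the stop line at time $0$, just as the light turns red. Its floor comes to rest at $405.5$ m at time $-1.28$ s. SH aims to cross at $25$ m/s at time $25$ s. This keeps the vehicle at or behind $343.75$ m until time $12.5$ s, so the last vehicles cannot enter. LSA instead holds the vehicle at $405.5$ m and lets it cross at time $25$ s with speed
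\[
w_1=\sqrt{2\cdot2\cdot(500-405.5)}\approx19.4\text{ m/s}.
\]
By Theorems \ref{thm:main} and \ref{thm:length}, it goes on to serve all 50 vehicles, each at its earliest possible time.

\section{Conclusion}\label{sec:concl}

With one pre-timed signal, feasibility and minimum exit times can be computed exactly on a section of any length. It is enough to add one backward pass over the arrivals and one speed rule to the shooting heuristic. With two pre-timed signals, no polynomial algorithm decides feasibility unless $\mathrm P=\mathrm{NP}$.

Several questions remain. Our hard instances have irregular phase lengths and very high speeds relative to the acceleration limits, so they do not settle the case of two fixed-time signals with one green phase per cycle. For a fixed-time plan with $R\le\bar v/(2b)$, Theorem \ref{thm:main} decides each instance, but we have not determined the worst-case length threshold for that plan. Finally, the optimality proved here concerns travel time only. We have not treated fuel consumption, comfort, or vehicles with different kinematic limits.

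\end{document}
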